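\documentclass{llncs}
\usepackage{amsmath,amssymb}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}
\newcommand{\np}[2]{\langle #1,#2\rangle}
\newcommand{\mach}{\mathfrak M}
\newcommand{\tg}[1]{\mathsf{#1}}
\newcommand{\Step}{\mathit{Step}}
\newcommand{\Base}{\mathit{Base}}
\newcommand{\Loopc}{\mathit{Loop}}
\newcommand{\Path}{\mathit{Path}}

\title{Anti-Unification under Implication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study anti-unification of clauses, where a clause is more general than
another one if it implies it. Whether every finite set of clauses has a least
general generalization in this order is a question that has been open since
the 1990s. We show that the answer is negative, already for two definite
clauses over one binary predicate and one unary function symbol. We determine
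exactly the signatures over which least general generalizations always exist.
We also prove that their existence is undecidable and that, when they exist,
their size has no computable bound. The counterexample carries over to nominal
clauses. Unlike for nominal terms, permitting only finitely many atoms in
generalizations does not remove it.
\end{abstract}

\section{Introduction}

Learning from examples, clone detection, and program synthesis all need to
extract what several expressions have in common. Plotkin~\cite{Plotkin70} and
Reynolds~\cite{Reynolds70} showed that for first-order terms there is a best
answer, the least general generalization (lgg). For every richer language or
generality order, the first question is whether lggs still exist.
See~\cite{CK23} for a survey.

For terms with binders, this question was answered by Baumgartner, Kutsia,
Levy, and Villaret~\cite{BKLV15}. Nominal anti-unification is nullary: Even a
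minimal complete set of generalizations may fail to exist. It becomes unitary
when generalizations may use only a fixed finite set of atoms. Later work
recovered lggs by means of atom-variables~\cite{SN22} and of modified
permissive nominal terms~\cite{Baumgartner24}. Inductive logic programming is
one of the applications that~\cite{BKLV15} proposes for these generalizations.

In that application the objects are clauses, and a hypothesis explains an
example when it \emph{implies} it. Plotkin's algorithm computes lggs of clauses
with respect to subsumption, which only approximates implication. For instance,
$P(f(x))\leftarrow P(x)$ implies $P(f(f(x)))\leftarrow P(x)$ but does not
subsume it. The difference concerns exactly the recursive clauses, and it led
several authors to study generalization under implication
itself~\cite{Niblett88,MD94,MP94,Idestam95}.

The following is known. If generalizations must be Horn clauses, an lgg need
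not exist~\cite{MD94}, but the example showing this does have an lgg among
arbitrary clauses~\cite{MP94}. Muggleton and Page~\cite{MP94} obtained lggs for
clauses that have a so-called self-saturation, which not all clauses do.
Idestam-Almquist~\cite{Idestam95} obtained them for T-implication, a decidable
approximation of implication. Nienhuys-Cheng and de Wolf~\cite{NW96,NW97}
proved that a finite set of clauses has an lgg under implication if it contains
a function-free clause that is not a tautology. They left open whether
\emph{every} finite set of clauses has one, and we know of no later answer.

In this paper we answer that question. The two definite clauses
\begin{align*}
D_1 &= E(b,f(b)) \leftarrow E(a,a),\ E(f(a),a),\ E(a,d),\ E(b,b),\ E(f(b),d),\\
D_2 &= E(c,f(c)) \leftarrow E(c,e),\ E(e,c),\ E(f(c),c)
\end{align*}
have no lgg under implication, and no minimal complete set of generalizations
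(Theorem~\ref{thm:main}). Their signature is minimal. In fact, lggs always
exist over a signature if, and only if, it does not contain a predicate of
arity $p\ge1$ and a function symbol of arity $q\ge1$ with $p+q\ge3$
(Theorem~\ref{thm:signature}). The same clauses show that, for nominal
clauses, no restriction on the permitted atoms restores lggs
(Corollary~\ref{cor:nominal}).

One might still hope to recognize the inputs that have an lgg, or to compute
the lgg for them within some resource bound. Neither is possible. Existence is
undecidable for two definite clauses over a fixed signature, and the smallest
lgg can be larger than any computable function of the input size
(Theorems~\ref{thm:undecidable} and~\ref{thm:size}).

Our proofs pair two countermodels coordinatewise, which is the idea behind
Plotkin's construction. We choose them so that one coordinate demands a long
derivation and the other one prevents it. For undecidability we also use the
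known technique of simulating a program by a single rule, as in work on clause
implication~\cite{SS88,MP92} and on single-rule Datalog~\cite{GP03}.

\section{Clauses}
\label{sect:clauses}

A \emph{signature} consists of function and predicate symbols with arities. It
has at least one predicate symbol, and constants are function symbols of
arity~$0$. There is no equality predicate. We reserve the word \emph{atom} for
the bindable names of nominal terms.

A \emph{clause} is a finite set of literals, written
$H_1\vee\dots\vee H_k\leftarrow B_1,\dots,B_l$. The atomic formulas $H_i$ form
its \emph{head} and the $B_j$ form its \emph{body}. The clause is
\emph{definite} if $k=1$, and a \emph{tautology} if its head and body
intersect. It is \emph{function-free} if it contains no function symbol of
positive arity. We write $|C|$ for the number of literals of $C$.

A \emph{structure} $M$ consists of an algebra, which interprets the function
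symbols, and a set of \emph{facts} $P(m_1,\dots,m_k)$ over its elements. An
assignment \emph{falsifies} a clause $C$ in $M$ if it maps all body formulas,
and no head formula, to facts of $M$. If there is no such assignment, we write
$M\models C$. The clause $C$ \emph{implies} $D$, written $C\models D$, if every
model of $C$ is a model of $D$. This is the case, in particular, if $C$
\emph{subsumes} $D$, i.e., $C\sigma\subseteq D$ for some substitution $\sigma$.
The \emph{Herbrand algebra} of $D$ is the algebra of terms in which the
variables of $D$ are treated as additional constants.

\begin{definition}
A \emph{generalization} of a set $S$ of clauses is a clause that implies every
member of $S$. It is a \emph{least general generalization} (lgg) of $S$ if it
is implied by every generalization of $S$.

A set $\mathcal G$ of generalizations of $S$ is \emph{complete} if every
generalization of $S$ implies a member of $\mathcal G$. It is \emph{minimal} if
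no member implies another one. The problem $S$ is \emph{unitary} if it has an
lgg, and \emph{nullary} if it has no minimal complete set of generalizations.
\end{definition}

We are interested in the following problem:
\begin{description}
\item[Given:] A finite set $S$ of clauses.
\item[Find:] An lgg of $S$.
\end{description}

\begin{example}[\cite{MD94,MP94}]
\label{exmp:horn}
Let $S$ consist of $P(f^2(x))\leftarrow P(x)$ and $P(f^3(x))\leftarrow P(x)$.
Both $P(f(x))\leftarrow P(x)$ and $P(f^2(y))\leftarrow P(x)$ generalize $S$,
and neither implies the other. Both imply the clause
$P(f(x))\vee P(f^2(y))\leftarrow P(x)$, which is again a generalization of $S$.
\end{example}

We will use two known results. The first one is due to
Gottlob~\cite{Gottlob87}, and we recall its proof.

\begin{lemma}
\label{lem:gottlob}
If $C\models D$ and $D$ is not a tautology, then every literal of $C$ has an
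instance in $D$.
\end{lemma}

\begin{proof}
Consider two structures on the Herbrand algebra of $D$. The facts of the first
are the body formulas of $D$. The second has all facts except the head formulas
of $D$. Both falsify $D$, and hence $C$. The first gives the claim for the body
of $C$, and the second for its head.
\end{proof}

\begin{theorem}[Nienhuys-Cheng and de Wolf~\cite{NW96}]
\label{thm:nw}
Every finite set of clauses that contains a function-free clause which is not a
tautology has an lgg.
\end{theorem}

\section{The Semilattice of More General Clauses}
\label{sect:lattice}

Clauses, taken modulo equivalence, are ordered by implication, and an lgg is a
meet in this order. Joins always exist~\cite{NW96}. Indeed, let $C\vee C'$ be
the union of $C$ and $C'$ after renaming their variables apart. A structure
satisfies $C\vee C'$ iff it satisfies $C$ or $C'$. In particular, the
generalizations of $S$ are closed under $\vee$. This leaves only two
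generalization types, an alternative that Cerna and Buran~\cite{CB24} also
found for simply-typed $\lambda$-terms.

\begin{lemma}
\label{lem:type}
Every set $S$ of clauses is either unitary or nullary. In the latter case, for
every generalization of $S$ there is a strictly less general one.
\end{lemma}

\begin{proof}
Let $G,G'$ belong to a minimal complete set. The generalization $G\vee G'$
implies a member $G''$ of the set. Then $G\models G''$ and $G'\models G''$, so
$G=G''=G'$. Hence the set has a single element, which is an lgg. Conversely, an
lgg alone forms a minimal complete set. Finally, if a generalization $L$ is not
an lgg, then $C\not\models L$ for some generalization $C$, and $L\vee C$ is
strictly less general than $L$.
\end{proof}

Thus, to refute a candidate lgg $L$, we need a structure that falsifies $L$ but
satisfies some other generalization. We construct it as follows.

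Assume that assignments $\theta_1$ and $\theta_2$ falsify $L$ in structures $I$
and $J$, respectively. Form the product of the algebras of $I$ and $J$, where
function symbols act coordinatewise. A fact over the product has a first and a
second \emph{projection}. Let $\theta(x)=(\theta_1(x),\theta_2(x))$. The
\emph{trace} of $L$ is the set of images of its body formulas under $\theta$.
It has at most $|L|$ elements. Their first projections are facts of $I$, and
their second projections are facts of $J$.

\begin{lemma}[Product Lemma]
\label{lem:product}
Let $M$ be a structure on the product algebra that contains the trace of $L$.
If the first projection of every fact of $M$ is a fact of $I$, then
$M\not\models L$.
\end{lemma}

\begin{proof}
The assignment $\theta$ maps the body of $L$ to facts of $M$. If it mapped a
head formula to a fact of $M$, then $\theta_1$ would map that formula to a fact
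of $I$.
\end{proof}

\section{Two Clauses without a Least General Generalization}
\label{sect:main}

We return to the clauses $D_1$ and $D_2$ of the introduction. The letters
$a,\dots,e$ in them are variables, but the proofs below are the same if they
are read as constants. We view a fact $E(x,y)$ as an edge $x\to y$. For even
$n\ge2$, let
\begin{align*}
C_n = E(x_n,f(x_n)) \leftarrow{}& E(x_0,x_1),\dots,E(x_{n-1},x_n),\\
 & E(f(x_0),y_0),\ E(y_0,y_1),\dots,E(y_{n-1},y_n).
\end{align*}
This clause adds an edge at the end of a walk of length $n$. It does so only if
the start $x_0$ of the walk has a certificate, namely an edge from $f(x_0)$ to
the start of some walk of length $n$.

\begin{lemma}
\label{lem:cn}
Every $C_n$ is a generalization of $\{D_1,D_2\}$.
\end{lemma}

\begin{proof}
Map $x_i$ and $y_i$ to $c$ for even $i$, and to $e$ for odd $i$. Since $n$ is
even, this shows that $C_n$ subsumes $D_2$.

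Now take a model of $C_n$ and elements $a,b,d$ that satisfy the body of $D_1$.
We show $f^j(d)\to f^{j+1}(d)$ for $0\le j<n$, by induction on $j$. There is a
walk of length $n$ from $a$ to $f^j(d)$: It takes the loop at $a$ exactly
$n-1-j$ times and then follows $a\to d\to\dots\to f^j(d)$. Apply $C_n$ to this
walk, with all $y_i$ equal to $a$. This gives the required edge.

Finally, apply $C_n$ with $x_i=b$ and $y_i=f^i(d)$ for all $i$. We obtain
$b\to f(b)$, which is the head of $D_1$.
\end{proof}

In $D_1$, the certificate of $b$ has to be built by $n$ applications of $C_n$.
In $D_2$, the clause applies at $c$, but for parity reasons it does not apply
at $f(c)$. The next proof combines these two properties in one structure.

\begin{theorem}
\label{thm:main}
Let $L$ be a generalization of $\{D_1,D_2\}$, over any signature. Then
$C_n\not\models L$ for all sufficiently large even $n$. Hence $\{D_1,D_2\}$ has
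no lgg, and anti-unification under implication is nullary.
\end{theorem}

\begin{proof}
Let $I$ have the elements $f^j(a)$, $f^j(b)$, $f^j(d)$ for $j\ge0$, all
distinct, with the obvious interpretation of $f$. We call $j$ the \emph{depth}
of such an element. The edges of $I$ are the five edges in the body of $D_1$,
together with
\[
f^j(a)\to f^{j+1}(a)\quad\text{and}\quad f^j(d)\to f^{j+1}(d)
\qquad\text{for all }j\ge0 .
\]
Let $J$ have the distinct elements $f^j(c)$, $f^j(e)$, and only the three edges
in the body of $D_2$. In both structures, other function symbols are
interpreted arbitrarily and other predicates are empty.

The structure $I$ falsifies $D_1$ and $J$ falsifies $D_2$. Hence both falsify
$L$. Fix falsifying assignments, and let $k$ bound the depths of all first
coordinates in the trace of $L$. Define $M$ on the product algebra by two kinds
of edges:
\begin{enumerate}
\item[(1)] $(p,p')\to(q,q')$, where $p\to q$ in $I$, $p'\to q'$ in $J$, and $p$
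and $q$ have depth at most $k$;
\item[(2)] $(p,c)\to(f(p),f(c))$, where $p$ is $f^j(a)$ or $f^j(d)$ with
$j\le k$.
\end{enumerate}
The trace consists of edges of kind (1), and the first projection of every edge
of $M$ is an edge of $I$. By Lemma~\ref{lem:product}, $M\not\models L$.

It remains to show $M\models C_n$ for even $n>k+1$. Assume that the body of
$C_n$ holds for $x_i=(p_i,p'_i)$ and $y_i=(q_i,q'_i)$.

We first look at the second coordinates. Every edge of $M$ projects to one of
\[
c\to e,\qquad e\to c,\qquad c\to f(c),\qquad f(c)\to c .
\]
Since an edge leaves $f(x_0)$, we have $f(p'_0)=f(c)$, that is, $p'_0=c$. A
walk of even length from $c$ ends in $c$, so $p'_n=c$. The edge
$x_{n-1}\to x_n$ is therefore of kind (1), and $p_n$ has depth at most $k$. If
$p_n$ has the form $f^j(a)$ or $f^j(d)$, then the head of $C_n$ is an edge of
kind (2), and we are done.

Otherwise $p_n=f^j(b)$ for some $j$. The only edge of $I$ that enters an
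element of this form is $b\to b$. Hence $p_0=\dots=p_n=b$. The only edge of $I$
leaving $f(b)$ goes to $d$, and the only one leaving $f^i(d)$ goes to
$f^{i+1}(d)$. So $q_n=f^n(d)$. But all first coordinates in edges of $M$ have
depth at most $k+1<n$, a contradiction.

Thus $C_n\not\models L$. The remaining claims follow from Lemmas~\ref{lem:cn}
and~\ref{lem:type}.
\end{proof}

Note that the clauses $C_n$ are definite. So $\{D_1,D_2\}$ has no finite
complete set of generalizations in any class of clauses that contains the
definite ones.

\section{The Role of the Signature}
\label{sect:signature}

We call a signature \emph{wild} if it contains a predicate symbol of arity
$p\ge1$ and a function symbol of arity $q\ge1$ such that $p+q\ge3$. The
following theorem states that these are precisely the signatures in which lggs
can fail to exist.

\begin{theorem}
\label{thm:signature}
If a signature $\Sigma$ is not wild, then every finite set of $\Sigma$-clauses
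has an lgg. If $\Sigma$ is wild, then some set of two definite $\Sigma$-clauses
is nullary.
\end{theorem}

\begin{proof}
Assume that $\Sigma$ is not wild, and let $S$ be a finite set of
$\Sigma$-clauses. If all members of $S$ are tautologies, then any tautology is
an lgg. Otherwise, fix a non-tautologous $D\in S$. If $\Sigma$ has no function
symbol of positive arity, Theorem~\ref{thm:nw} applies.

In the remaining case, either all predicate symbols have arity $0$, or all
symbols have arity at most $1$. So a literal contains at most one variable.
Split a generalization of $S$ into \emph{blocks}: one for each variable,
consisting of the literals that contain it, and one for the ground literals. By
Lemma~\ref{lem:gottlob} applied to $D$, only finitely many blocks are possible
up to variable renaming. Deleting a block that is a renaming of another block
gives an equivalent clause. Hence $S$ has only finitely many generalizations up
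to equivalence. There is at least one, the empty clause, and their join is an
lgg.

Now let $\Sigma$ be wild, as witnessed by a predicate $P$ of arity $p$ and a
function symbol $g$ of arity $q$. We translate a clause $C$ over $\{E,f\}$ into
a $\Sigma$-clause $C^\sharp$ by the replacements
\[
f(s)\mapsto g(s,\dots,s),\qquad
E(s,t)\mapsto
\begin{cases}
P(s,t,\dots,t) & \text{if }p\ge2,\\
P(g(s,t,\dots,t)) & \text{if }p=1.
\end{cases}
\]
These replacements define $E$ and $f$ in every $\Sigma$-structure. Therefore
$C\models D$ implies $C^\sharp\models D^\sharp$, and each $C_n^\sharp$
generalizes $\{D_1^\sharp,D_2^\sharp\}$.

In the other direction, let $M$ be a structure for $\{E,f,o\}$, where $o$ is a
constant. We define a $\Sigma$-structure $M'$ whose elements are the triples
$u=(u^0,u^1,u^2)$ of elements of $M$. We set
\[
g(u_1,\dots,u_q)=(f(u_1^0),\,u_1^0,\,u_q^0).
\]
If $p\ge2$, then $P(u_1,\dots,u_p)$ holds iff $E(u_1^0,u_2^0)$. If $p=1$, then
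$P(u)$ holds iff $E(u^1,u^2)$. All other function symbols take the constant
value $(o,o,o)$, and all other predicates are empty. This construction has two
properties.
\begin{enumerate}
\item[(a)] For every clause $C$ over $\{E,f\}$, we have $M'\models C^\sharp$ iff
$M\models C$. Indeed, the map $u\mapsto u^0$ is surjective, commutes with the
defined $f$, and preserves and reflects the defined $E$.
\item[(b)] For every $\Sigma$-clause $L$ there is a clause $L^\flat$ over
$\{E,f,o\}$ such that, for all $M$, we have $M'\models L$ iff
$M\models L^\flat$. To obtain it, replace each variable by three variables.
Then each term evaluates to a triple of terms, and each $P$-literal becomes an
$E$-literal. Delete the head formulas with other predicates. If such a formula
occurs in the body, take a tautology for $L^\flat$.
\end{enumerate}
Let $L$ generalize $\{D_1^\sharp,D_2^\sharp\}$. By (a) and (b), $L^\flat$
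generalizes $\{D_1,D_2\}$. Theorem~\ref{thm:main} gives $n$ and $M$ with
$M\models C_n$ and $M\not\models L^\flat$. Then $M'\models C_n^\sharp$ and
$M'\not\models L$. So $L$ is not an lgg, and Lemma~\ref{lem:type} finishes the
proof.
\end{proof}

We now add binders. A \emph{nominal clause} is a pair $\np{\nabla}{C}$, where
$\nabla$ is a freshness context and $C$ is a clause whose predicates have
nominal terms as arguments, with terms and contexts as in~\cite{BKLV15}. It is
\emph{$A$-based} if it mentions only atoms from the set $A$. Implication refers
to the structures of nominal logic~\cite{Pitts03}, in which data sorts denote
nonempty nominal sets and symbols denote equivariant functions and relations.
Such a structure satisfies $\np{\nabla}{C}$ if no assignment that respects
$\nabla$ falsifies $C$.

For terms-in-context, $A$-based lggs exist whenever $A$ is
finite~\cite{BKLV15}. This does not extend to clauses under implication.

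\begin{corollary}
\label{cor:nominal}
Let a nominal signature contain a data sort $\delta$, a predicate on
$\delta^p$, and a function symbol $\delta^q\to\delta$, where $p,q\ge1$ and
$p+q\ge3$. Then $\np{\emptyset}{D_1^\sharp}$ and $\np{\emptyset}{D_2^\sharp}$
have no $A$-based lgg, for any set $A$ of atoms.
\end{corollary}

\begin{proof}
The generalizations $\np{\emptyset}{C_n^\sharp}$ are $A$-based for every $A$.
Turn $M'$ into a nominal structure by letting permutations act trivially on
$\delta$ and interpreting the other data sorts by singletons. As before, the
other function symbols are constant and the other predicates are empty. All
symbols are then equivariant.

In this structure, suspended permutations have no effect on variables of sort
$\delta$, and freshness constraints on these variables always hold. Variables
of other sorts do not influence the truth of any literal, and the constraints
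on them can be satisfied. Hence (a) and (b) above hold for nominal clauses, and
the rest of the argument is unchanged.
\end{proof}

For example, the corollary applies to the signature of the $\lambda$-calculus
with a single unary predicate, taking application for $g$.

\section{Deciding Existence}
\label{sect:deciding}

Since lggs exist for some inputs and not for others, it is natural to ask for
an algorithm that tells these cases apart. In this section we reduce the
halting problem to that task. We construct two clauses whose conjunction is
equivalent to a single clause if a given machine halts, and which have no lgg
otherwise.

A \emph{machine} $\mach$ has finitely many states, including distinct states
$q_0$ and $h$, and finitely many instructions $(p,o,q)$. Here $p,q$ are states
and $o$ is one of the following partial functions on $\mathbb N$:
\[
\tg{inc}(m)=m+1,\quad \tg{keep}(m)=m,\quad \tg{dec}(m+1)=m,\quad \tg{zero}(0)=0 .
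\]
The instruction transforms a configuration $(p,m,m')$ into $(q,m',o(m))$ if
$o(m)$ is defined. Runs start in $(q_0,0,0)$. We require that they can reach
the state $h$ only in the configuration $(h,0,0)$. Let $T$ be the least number
of steps in which $h$ is reached, with $T=\infty$ if it is never reached.

Two-counter machines translate effectively into this format, because
$\tg{keep}$ exchanges the counters and both can be emptied before halting.
Hence it is undecidable whether $T<\infty$~\cite{Minsky67}.

We use the fixed signature with a constant $0$, a unary function symbol $f$,
and predicates $K$, $N$, $P$ of arities $2$, $4$, $5$. A number $j$ stands for
the term $f^j(0)$. In $P(w,t,x,y,c)$ we call $w$ the \emph{world} and $t$ the
\emph{tag}. When the world is clear, we write this formula as $t(x,y,c)$. Let
\begin{align*}
H &= P(w,t,x,f(z),c'),\\
\Step &= N(t,s_1,s_2,s_3),\ P(w,s_1,y,x,c),\ P(w,s_2,y,z,d),\ P(w,s_3,c,c',d').
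\end{align*}
A structure is \emph{closed in} a world if it satisfies $H\leftarrow\Step$ for
that value of $w$. In such a world, every fact $N(t,s_1,s_2,s_3)$, called a
\emph{row}, acts as the rule
\[
t(x,f(z),c')\leftarrow s_1(y,x,c),\ s_2(y,z,d),\ s_3(c,c',d').
\]

We choose distinct numbers as tags for the states of $\mach$ and for
$\tg{idle}$, $\tg{clk}$, $\tg{zero}$, and $\tg{sh}_i$ with
$i\in\{-2,-1,0,1\}$. The tags of $\tg{inc}$, $\tg{keep}$, $\tg{dec}$ are
$\tg{sh}_0$, $\tg{sh}_{-1}$, $\tg{sh}_{-2}$, respectively. The \emph{table}
consists of the following rows:
\begin{description}
\item[\textsf{Shift}:] $N(\tg{sh}_i,\tg{sh}_1,\tg{sh}_i,\tg{idle})$ for each $i$.
\item[\textsf{Instr}:] $N(q,p,o,\tg{clk})$ for each instruction $(p,o,q)$.
\item[\textsf{Grow}:] $N(\tg{clk},\tg{clk},\tg{clk},h)$.
\end{description}
The \emph{initial facts} are
\begin{gather*}
\tg{idle}(0,0,0),\quad \tg{zero}(1,0,0),\quad q_0(1,1,0),\quad \tg{clk}(0,1,1),\\
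\tg{sh}_i(\max(0,-i),\max(0,i),0)\quad\text{for each }i .
\end{gather*}
Let $\Base(u)$ be the table together with the initial facts in the world $u$.
For $n\ge1$, define
\begin{align*}
\Loopc(u) &= K(u,u),\ \Base(u),\ P(u,\tg{clk},0,0,1),\\
\Path_n(u) &= P(u,\tg{clk},0,c_1,1),\ P(u,\tg{clk},c_1,c_2,1),\dots,
              P(u,\tg{clk},c_{n-1},c_n,1).
\end{align*}

The $\tg{clk}$-facts form a clock, and each step of the machine consumes one of
its edges. The next lemma says that a halting fact produces an infinite clock,
and that a long enough clock produces a halting fact.

\begin{lemma}
\label{lem:world}
Assume that a structure satisfies $\Base(u)$ and is closed in $u$. Then the
following holds in the world $u$.
\begin{enumerate}
\item[(a)] If $h(1,1,c)$ holds for some $c$, then $\tg{clk}(j,j+1,1)$ holds for
all $j\ge0$.
\item[(b)] If $\Path_n(u)$ holds for some $c_1,\dots,c_n$ and $T\le n$, then
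$h(1,1,c_T)$ holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) From $\tg{clk}(j,j+1,1)$, used twice, and $h(1,1,c)$, the row \textsf{Grow}
derives $\tg{clk}(j+1,j+2,1)$.

(b) From $\tg{sh}_1(y,y+1,0)$, $\tg{sh}_i(y,y+i,0)$ and $\tg{idle}(0,0,0)$, the
row \textsf{Shift} derives $\tg{sh}_i(y+1,y+i+1,0)$. By induction, first for
$i=1$, we get $\tg{sh}_i(y,y+i,0)$ whenever $y\ge0$ and $y+i\ge0$. Thus
$o(m+1,o(m),0)$ holds for every operation $o$ and every $m$ in its domain.

Put $c_0=0$. By induction on $j\le n$, using \textsf{Instr}, if $\mach$ reaches
$(p,m,m')$ in $j$ steps, then $p(m+1,m'+1,c_j)$ holds. Take $j=T$.
\end{proof}

The input of our anti-unification problem is the pair of definite clauses
\begin{align*}
R &= H\leftarrow \Step,\ K(w,u),\ \Loopc(u),\\
D &= H\leftarrow \Step,\ K(w,u),\ \Base(u),\ P(u,h,1,1,c_*),\ K(u,v),\ \Loopc(v),
\end{align*}
where $c_*$ is a new variable. The role of the clauses $C_n$ is now played by
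\[
G_n = H\leftarrow \Step,\ K(w,u),\ \Base(u),\ \Path_n(u),\ K(u,v),\ \Loopc(v).
\]
Observe that if a model of $R$ satisfies $K(u,v)$ and $\Loopc(v)$, then it is
closed in~$u$.

\begin{lemma}[Soundness]
\label{lem:sound}
Every $G_n$ is a generalization of $\{R,D\}$.
\end{lemma}

\begin{proof}
Mapping $v$ to $u$ and all $c_i$ to $0$ shows that $G_n$ subsumes $R$. Consider
a model of $G_n$ and an assignment that satisfies the body of $D$. This is a
model of $R$, so it is closed in $u$. By Lemma~\ref{lem:world}(a), $\Path_n(u)$
holds with $c_i=i$. Now $G_n$ yields $H$.
\end{proof}

\begin{lemma}[Completeness]
\label{lem:complete}
If $T\le n$, then $G_n$ is an lgg of $\{R,D\}$.
\end{lemma}

\begin{proof}
Consider a model of $R$ and $D$ and an assignment that satisfies the body of
$G_n$. The model is closed in $u$. By Lemma~\ref{lem:world}(b), the body of $D$
holds with $c_*=c_T$, and so $H$ holds. Hence $R$ and $D$ together imply $G_n$,
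and so does every generalization of $\{R,D\}$. By Lemma~\ref{lem:sound}, $G_n$
is itself a generalization.
\end{proof}

The following lemma shows that no clause shorter than the run of the machine
can do the same.

\begin{lemma}
\label{lem:lower}
Let $L$ be a generalization of $\{R,D\}$ with $|L|<T$. Then $G_n\not\models L$
for all $n>|L|$.
\end{lemma}

\begin{proof}
We write $\hat w,\hat u,\hat v$ for the variables $w,u,v$ regarded as elements
of a Herbrand algebra. Let $I$ be the least structure on the Herbrand algebra
of $D$ that contains the body of $D$ and is closed in $\hat u$ and $\hat v$.
Let $J$ be the structure on the Herbrand algebra of $R$ whose facts are the
body of $R$.

In both structures, the world $\hat w$ contains only the three $P$-facts of
$\Step$. So $I$ falsifies $D$ and $J$ falsifies $R$, and both falsify $L$. Let
$X$ be the trace of $L$ for some falsifying assignments. Let $M$ be the least
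structure on the product algebra that contains $X$ and is closed in all worlds
with first coordinate $\hat u$ or $\hat v$. The first projection of every fact
of $M$ is a fact of $I$. By Lemma~\ref{lem:product}, $M\not\models L$. We will
prove $M\models G_n$.

The $K$-facts and rows of $M$ all belong to $X$, so they project into both $I$
and $J$. Each of $I$ and $J$ has just one row outside the table, the one from
$\Step$, and its first argument is not a number. Consequently, if a row of $M$
has a number as the first argument of one of its projections, then that
projection belongs to the table.

Let $\gamma=(\hat u,\hat u)$. We call a $P$-fact of $M$ in the world $\gamma$
an \emph{edge} if its tag is $(\tg{clk},\tg{clk})$, and a \emph{state fact} if
its tag is a pair of states. An edge with remaining arguments $(c,c',d)$ leads
from $c$ to $c'$. We need two invariants.
\begin{enumerate}
\item[(i)] \emph{The edges along a walk are pairwise distinct.} In the world
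$\hat u$ of $I$, the only given $\tg{clk}$-fact is $\tg{clk}(0,1,1)$, and only
\textsf{Grow} derives further ones. By induction, they all have the form
$\tg{clk}(j,j+1,c)$. So the first coordinate increases along every edge.
\item[(ii)] \emph{If a fact in the world $\gamma$ has second projection
$o(m+1,z,c)$, where $o$ is an operation, then $z=o(m)$.} In the world $\hat u$
of $J$, the only facts with tags $\tg{idle}$, $\tg{zero}$, $\tg{sh}_i$ are
initial. No row derives the first two tags, and only \textsf{Shift} derives
$\tg{sh}_i$. By induction on derivations in $M$, a second projection with tag
$\tg{sh}_i$ has the form $\tg{sh}_i(y,y+i,0)$, where $y$ and $y+i$ are natural
numbers.
\end{enumerate}

We claim that \emph{every edge of $M$ belongs to $X$}. Assume not. Generate $M$
from $X$ one fact at a time, and stop just before the first new edge appears.
Every state fact present at this stage has the following property, for some
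$j\ge0$:
\begin{quote}
Its second projection is $q(m+1,m'+1,\cdot)$, where $\mach$ reaches $(q,m,m')$
in $j$ steps, and its last argument is the end of a walk of $j$ edges from $X$.
\end{quote}
For a state fact in $X$, the second projection is $q_0(1,1,0)$, and we take
$j=0$. A derived state fact comes from a row both of whose projections are
\textsf{Instr} rows. Its first premise is therefore a state fact, which has the
property for some $j$. Its third premise is an edge, which belongs to $X$ at
this stage and extends the walk. By (ii), the second projection of the
derivation step is a correct step of $\mach$. So the property holds for $j+1$.
By (i), we always have $j\le|X|\le|L|$.

The first new edge is derived by a row both of whose projections are
\textsf{Grow}. Its third premise is a state fact with tag $(h,h)$. Hence
$\mach$ reaches $h$ in at most $|L|$ steps, which contradicts $|L|<T$. The
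claim is proved.

Finally, assume that the body of $G_n$ holds in $M$. The $K$-facts of $I$ are
$K(\hat w,\hat u)$, $K(\hat u,\hat v)$, $K(\hat v,\hat v)$, and those of $J$
are $K(\hat w,\hat u)$, $K(\hat u,\hat u)$. If the value of $w$ has first
coordinate $\hat u$ or $\hat v$, then $H$ holds by closure. Otherwise this
coordinate is $\hat w$, and $K(w,u)$ forces $u=\gamma$. Then $\Path_n(u)$ is a
walk of $n$ edges. By (i) and the claim, $n\le|X|\le|L|$, a contradiction.
Hence $M\models G_n$.
\end{proof}

\begin{theorem}
\label{thm:undecidable}
It is undecidable whether two definite clauses have an lgg, even over the fixed
signature $\{0,f,K,N,P\}$.
\end{theorem}

\begin{proof}
The clauses $R$ and $D$ are computable from $\mach$. If $T<\infty$, they have
an lgg by Lemma~\ref{lem:complete}. If $T=\infty$, then by
Lemmas~\ref{lem:sound} and~\ref{lem:lower}, every generalization fails to be
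implied by some generalization $G_n$.
\end{proof}

\section{Complexity Analysis}
\label{sect:complexity}

Plotkin's lgg of two clauses under subsumption has at most quadratically many
literals. Under implication there is no bound of any computable kind.

\begin{theorem}
\label{thm:size}
There is no computable function $\beta$ such that every pair of definite
clauses of total length $n$ that has an lgg has one with at most $\beta(n)$
literals. This holds over the signature $\{0,f,K,N,P\}$.
\end{theorem}

\begin{proof}
If $T<\infty$, then $\{R,D\}$ has an lgg, and by Lemmas~\ref{lem:sound}
and~\ref{lem:lower} each of its lggs has at least $T$ literals. Given $\beta$,
we could decide whether $T<\infty$ by inspecting all runs of $\mach$ of length
at most $\beta(n)$, where $n$ is the total length of $R$ and $D$.
\end{proof}

In particular, no algorithm that terminates on all inputs can return an lgg
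whenever one exists, whatever it is allowed to return in the other cases.

On the positive side, implication between clauses is semi-decidable. One can
therefore enumerate the generalizations of a finite set $S$ and form the joins
$L_k$ of the first $k$ of them. This gives a computable chain
$L_1\models L_2\models\cdots$ that is a complete set of generalizations. An lgg
exists iff the chain is eventually constant up to equivalence, which places the
existence problem in the class $\Sigma^0_3$ of the arithmetical hierarchy.
Theorem~\ref{thm:main} shows that the infinite chain cannot, in general, be
replaced by a finite set.

\section{Conclusion}
\label{sect:conclusion}

Clauses ordered by implication have all finite joins but not all finite meets.
Two definite clauses over one binary predicate and one unary function symbol
already lack an lgg. Lggs are guaranteed exactly over the signatures that are
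function-free, or in which a literal can contain at most one variable. For
nominal clauses the failure occurs whichever atoms are permitted, so a learner
for languages with binders cannot avoid it by the restriction that works for
nominal terms.

We also proved that the existence of an lgg is undecidable and that its size
has no computable bound. We did not determine the exact position of the
existence problem: It is hard for $\Sigma^0_1$ and belongs to $\Sigma^0_3$. It
also remains open whether some procedure, which may diverge on nullary inputs,
finds the lgg of every unitary one.

\end{document}
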